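\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbf R}}
\def\T{{\mathbf T}}
\def\e{{\varepsilon}}
\def\d{{\partial}}
\def\BB{{\mathcal B}}
\def\TT{{\mathcal T}}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Euler equations with fast inhomogeneous rotation]{Life span and asymptotics for the 3D Euler equations with fast inhomogeneous rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{rotating fluids, variable Coriolis parameter, life span, oscillations}
\subjclass[2020]{Primary 35Q31; Secondary 35B25, 76U05}
\maketitle

{\small{\bf Abstract.}
We study the three-dimensional incompressible Euler equations penalized by a term $\e^{-1}u\wedge B$, where $B=b(x_2)e_3$ and $b$ is an arbitrary smooth profile, bounded away from zero. We prove that smooth solutions exist on a time interval independent of $\e$, in the whole space, on the torus and in all mixed geometries. The data are large and ill-prepared. They satisfy one linear compatibility condition, which bears only on their low vertical frequencies. On the torus, for a Morse function $b$, this condition is necessary and sufficient for a uniform $H^2$ bound. In the whole space, for $b$ of bounded variation, the life span tends to infinity as $\e\to0$ and the flow is asymptotically linear. On the torus the flow is described by a resonant limit system.}

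\vskip .4cm
\centerline{\bf Temps de vie et asymptotique pour les \'equations d'Euler 3D}
\centerline{\bf en rotation rapide inhomog\`ene}
\vskip .4cm

{\small{\bf R\'esum\'e.}
Pour une rotation rapide dont l'intensit\'e d\'epend de la latitude, nous minorons le temps de vie des solutions r\'eguli\`eres des \'equations d'Euler tridimensionnelles, uniform\'ement en le nombre de Rossby. Les donn\'ees sont grandes et mal pr\'epar\'ees, et v\'erifient une condition de compatibilit\'e lin\'eaire. Nous d\'ecrivons ensuite les oscillations, dans l'espace entier et sur le tore.}

\section{Introduction}

This paper is about an ideal incompressible fluid in three dimensions, subject to a fast rotation (or a strong magnetic field) whose intensity varies in space.

For a constant rotation vector the theory is well developed. The Coriolis operator commutes with derivatives, so the life span of smooth solutions is bounded from below independently of the Rossby number. On the torus the oscillations can be filtered \cite{S94,Gr,BMN}. In the whole space they disperse and the life span tends to infinity \cite{D05,KLT}; see also \cite{CDGG,GPW}.

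Much less is known when the intensity varies. For viscous fluids, Gallagher and Saint-Raymond \cite{GS1} identified the weak limit of Leray solutions. Majdoub and Paicu \cite{MP} constructed strong viscous solutions on a uniform time interval, for a rotation depending on one horizontal variable. For inviscid fluids, uniform existence is singled out in \cite[Section 2.4]{GS1} as the first obstacle, and it is shown there that the linear group need not be bounded on Sobolev spaces. In \cite{GS2} the same authors solved a model problem without pressure, which they proposed as a step towards the 3D Euler equations. Later inviscid results concern the shallow water equations \cite{DM,DMS,CS}, the 2D Euler equations on rotating surfaces \cite{CM,TM}, and hyperbolic systems with a special structure \cite{S14}. To our knowledge, no uniform life span was known for ill-prepared three-dimensional Euler flows with a rotation of non-constant intensity.

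We obtain such a result, together with the asymptotics of the solutions, when the intensity is a function of the latitude, as it is in geophysics.

\subsection{The Euler equations with a variable Coriolis parameter}

Let $\Omega=\Omega_1\times\Omega_2\times\Omega_3$, where each factor is either $\R$ or a circle $\T$ of arbitrary length. The system is
\begin{equation}\label{Euler}
\d_tu+u\cdot\nabla u+\nabla\pi=\frac1\e\,u\wedge B,\qquad \nabla\cdot u=0,\qquad u_{|t=0}=u_0,
\end{equation}
with $B=b(x_2)e_3$. We assume throughout that
$$b \hbox{ is smooth and bounded together with all its derivatives},\eqno(H0)$$
$$\inf b>0.\eqno(H1)$$
The function $b$ need not be close to a constant, and it may have critical points of any type.

Let $P$ be the Leray projector, and set $Lf=P(B\wedge f)$ for divergence-free $f$. Then (\ref{Euler}) reads
$$\d_tu+\e^{-1}Lu+P(u\cdot\nabla u)=0.$$
The operator $L$ is skew-adjoint on $L^2$ and bounded on each $H^\sigma$. By the classical theory, a divergence-free $u_0\in H^\infty=\bigcap_\sigma H^\sigma$ generates a unique maximal solution $u_\e\in C^1([0,T_\e[,H^\infty)$, which continues as long as $\nabla u_\e$ stays bounded. The usual energy estimate only gives $T_\e\geq c\,\e|\log\e|$.

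\subsection{Formal analysis}

This paragraph is heuristic and is not used in the proofs. In the fast time $\tau=t/\e$, a linear wave packet with wave vector $k$ and frequency $\omega$ obeys the local dispersion relation
$$\omega^2|k|^2+\omega\,k_1b'(x_2)-k_3^2\,b(x_2)^2=0,$$
and $\omega$, $k_1$, $k_3$ are constant along rays. If $k_3\neq0$, this keeps $|k|$ bounded. The pressure thus suppresses the loss of regularity found in \cite{GS2}.

If $k_3=0$, one finds Rossby waves, with $\omega=-k_1b'/|k|^2$. Where $b'$ vanishes, $k_2$ can grow like $\tau^{1/3}$. One must therefore expect variations at the scale $\e^{1/3}$ in $x_2$, and a proof cannot rest on uniform bounds for many derivatives.

Some regularity does survive if the velocity comes from a bounded displacement, that is, if $u=\d_\tau\xi=-L\xi$. Indeed $L$ gains one derivative in $x_2$, and two on Rossby waves, at the cost of derivatives in $x_1$ and $x_3$. The latter commute with $L$; we call them \emph{tangential}. Two derivatives in $x_2$ and many tangential ones control the Lipschitz norm. Two difficulties remain:

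\noindent$\bullet$ the nonlinear flow has to preserve the relation $u\approx-L\xi$, whatever the resonances and small divisors;

\noindent$\bullet$ tangential derivatives do not commute with the transport term $u_2\d_2$, and the commutators involve derivatives in $x_2$ which are not controlled.

\subsection{Main results}

We call \emph{geostrophic} a field $g_0=(U(x_2),0,W(x_1,x_2))$ in $H^\infty(\Omega)$ such that $Lg_0=0$. The last condition is automatic if $\Omega_2=\R$, and means $\int bU\,dx_2=0$ otherwise. If $\Omega_3=\R$ then $g_0=0$. The field
\begin{equation}\label{g}
g(t,x)=\big(U(x_2),\,0,\,W(x_1-tU(x_2),x_2)\big)
\end{equation}
solves (\ref{Euler}) with data $g_0$, for every $\e$. We say that $u_0$ is \emph{admissible} if
\begin{equation}\label{adm}
u_0=g_0-L\xi_0,\qquad g_0\hbox{ geostrophic},\quad \xi_0\in H^\infty,\quad\nabla\cdot\xi_0=0.
\end{equation}
Such data are ill-prepared: the oscillating part $L\xi_0$ is of order one. By Proposition \ref{data} below, the following divergence-free fields of $H^\infty$ are admissible:

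\noindent$\bullet$ if $\Omega_3=\T$, all fields with zero vertical mean;

\noindent$\bullet$ if $\Omega_3=\R$, all fields $\d_3^2f$ with $f\in H^\infty$ divergence-free; these form a dense class;

\noindent$\bullet$ if $\Omega=\T\times\R\times\T$ and $b'$ does not vanish, \emph{all} compactly supported fields.

\begin{Thm}\label{existence}
Assume $(H0)(H1)$. There are an integer $m$ and constants $c,C>0$, depending only on $b$ and $\Omega$, with the following property. Let $u_0$ be admissible, and set $\lambda=\|g_0\|_{H^m}+\|\xi_0\|_{H^m}>0$ and $T=c/\lambda$. Then for every $\e>0$,
$$T_\e>T\qquad\hbox{and}\qquad\sup_{0\leq t\leq T}\big(\|u_\e(t)\|_{H^2}+\|u_\e(t)\|_{W^{1,\infty}}\big)\leq C\lambda .$$
Moreover $\int_0^t(u_\e-g)\,dt'=O(\e^{2/3})$ in $L^2$ as $\e\to0$, uniformly on $[0,T]$.
\end{Thm}

A condition on the data cannot be avoided in this statement. On the torus, for generic $b$, ours is the exact one. When $\Omega_3=\T$, we write $\zeta[f]$ for the vertical mean of $\d_1f_2-\d_2f_1$.

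\begin{Thm}\label{optimal}
Let $\Omega$ be a torus, and let $b>0$ be smooth with only nondegenerate critical points. For a smooth divergence-free $u_0$, the following are equivalent:

{\rm(a)} $u_0$ is admissible;

{\rm(b)} $\zeta[u_0]$ is constant on each circle $\{x_2=y\}$ such that $b'(y)=0$;

{\rm(c)} for some $T>0$ and some sequence $\e\to0$, the solutions $u_\e$ exist on $[0,T]$ and are bounded in $L^\infty([0,T],H^2)$.
\end{Thm}

In the whole space the rotation postpones any singularity for as long as one wishes. The assumption in the next theorem covers all monotone profiles and all compactly supported perturbations of a constant. It allows waves to be trapped in $x_2$.

\begin{Thm}\label{whole}
Let $\Omega=\R^3$, assume $(H0)(H1)$ and $b'\in L^1(\R)$, and let $u_0$ be admissible. Then $T_\e\to+\infty$ as $\e\to0$, and for every $T>0$,
$$u_\e-e^{-tL/\e}u_0\to0\quad\hbox{in }L^\infty([0,T],L^2\cap W^{1,\infty}).$$
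\end{Thm}

On the torus there is no dispersion, and the oscillations are modulated at order one. No non-resonance assumption is needed to describe them.

\begin{Thm}\label{torus}
Let $\Omega$ be a torus, and let $b$, $u_0$ and $T$ be as in Theorem \ref{existence}. Then $u_\e-e^{-tL/\e}V\to0$ in $L^\infty([0,T],H^\sigma)$ for all $\sigma<2$, where $V$ solves
\begin{equation}\label{limit}
\d_tV+\lim_{\Theta\to\infty}\frac1\Theta\int_0^\Theta e^{\tau L}P\big(e^{-\tau L}V\cdot\nabla e^{-\tau L}V\big)\,d\tau=0,\qquad V_{|t=0}=u_0 .
\end{equation}
It is the only solution in $C([0,T],L^2)$ for which $e^{-\tau L}V(t)$ is bounded in $H^2\cap W^{1,\infty}$ uniformly in $t$ and $\tau$.
\end{Thm}

\begin{Rem}
Two questions are left open. The setting of \cite{GS1,GS2} allows $b$ to depend on both horizontal variables, whereas our estimates use the invariance in $x_1$. Also, for non-admissible data Theorem \ref{optimal} excludes uniform $H^2$ bounds, but it does not say that $T_\e\to0$.
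\end{Rem}

We now describe the proofs and the plan of the paper.

Section 2 contains two algebraic facts. The nonlocal operator $L$ commutes with an explicit differential operator. And a displacement $\xi$ can be defined by a linear equation in such a way that $u-g+L\xi$ stays small. The use of commuting operators goes back, for shallow water, to \cite{DM,DMS}; ours is not elliptic, and it acts on $\xi$ rather than on $u$. Displacement fields are a classical tool for the linearized Euler equations \cite{FR,AK}, and were used for constant rotation in \cite{Co}. Here they are applied to the nonlinear problem, by linearizing at the midpoint of $u$ and $g$.

Section 3 proves Theorem \ref{existence}. The commutators with $u_2\d_2$ are integrated by parts in time, in the spirit of the normal form method \cite{Sh}, using that $u_2$ is almost $\e\d_t\xi_2$.

Section 4 proves Theorems \ref{whole} and \ref{torus}. The first needs a dispersion result for $L$. The second follows the filtering method of \cite{S94,Gr}.

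\section{Formulation in terms of a displacement}

In this section we study $L$, then introduce the displacement, and finally characterize the admissible data. We drop the index $\e$ when no confusion can arise.

\subsection{Structure of the Coriolis operator}

Set $Z=(1-\d_1^2-\d_3^2)^{1/2}$. We say that an operator is \emph{of order $d$} if it commutes with translations in $x_1$ and $x_3$ and maps $H^{\sigma+d}$ to $H^\sigma$ for all real $\sigma$. We use one standard fact. If $\beta(x_2)$ satisfies $(H0)$, its commutator with a Fourier multiplier whose symbol is classical of degree $d$ is of order $d-1$. This also applies to $P$, whose symbol is singular only at the origin. Operators defined on divergence-free fields are extended to all fields by composing with $P$ on the right.

For divergence-free $f$ we have
\begin{gather}
\curl Lf=-b\,\d_3f+b'f_2\,e_3,\label{curlL}\\
(1-\Delta)f_2=f_2+\d_3(\curl f)_1-\d_1(\curl f)_3.\label{f2}
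\end{gather}
Define
$$Af=\frac1b\,\d_3\curl f+\frac{b'}{b^2}(\curl f)_2\,e_3,\qquad Sf=P\Big(\frac1b\curl f\Big),$$
$$E=S^2,\qquad\Gamma=A+EL .$$

\begin{Lem}\label{algebra}
{\rm(i)} The field $Af$ is divergence-free, and $AL=LA=-\d_3^2$. In particular $[L,\Gamma]=[L,E]L$.

{\rm(ii)} The operators $Z^{-1}L$ and $Z^{-1}[L,E]$ are of order $-1$. The operators $Z^{-1}(A-\d_3S)$ and $Z^{-1}\Gamma$ are of order $0$.

{\rm(iii)} For divergence-free $f$ and integers $p\geq1$, one has $\|f\|_{H^p}\leq C(\|S^pf\|_{L^2}+\|f\|_{L^2})$. For all $f$,
\begin{equation}\label{Lfine}
\|Lf\|_{L^2}\leq C\big(\|\d_3f\|_{H^{-1}}+\|Zf\|_{H^{-2}}\big).
\end{equation}
\end{Lem}

{\bf Proof of Lemma \ref{algebra}.}
The divergences of the two terms of $Af$ cancel. By (\ref{curlL}),
$$ALf=-\d_3^2f+\frac{b'}b\,\d_3f_2\,e_3-\frac{b'}b\,\d_3f_2\,e_3=-\d_3^2f .$$
Also $B\wedge Af=e_3\wedge\d_3\curl f=\nabla\d_3f_3-\d_3^2f$. This proves (i).

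For divergence-free $f$, the norm $\|f\|_{H^\sigma}$ is equivalent to $\|\curl f\|_{H^{\sigma-1}}+\|f\|_{H^{\sigma-2}}$. By (\ref{f2}), $\|f_2\|_{H^\sigma}\leq C\|Zf\|_{H^{\sigma-1}}$. With (\ref{curlL}) this gives (\ref{Lfine}) and the order of $Z^{-1}L$. Next, commuting $P$ and $b$,
\begin{equation}\label{param}
(1-\Delta)^{-1}\curl\, b\,S=P+(\hbox{order }-1),
\end{equation}
which gives the rest of (iii) by iteration and interpolation.

Formula (\ref{curlL}) shows that $SL=-\d_3+M$, with $Mf=P(b'b^{-1}f_2e_3)$. By (\ref{f2}),
$$M=M_0+\d_1M_1+\d_3M_3,\qquad M_i=P\,\frac{b'}b\,m_i(D)P,$$
where the $m_i$ are matrix symbols of degree $-1$. We have
$$(A-\d_3S)f=P\big(b'b^{-2}(\d_3f_1-\d_1f_3)e_3\big),\qquad\Gamma=(A-\d_3S)+SM,$$
so the two statements of order $0$ follow.

It remains to treat $[L,E]$. Since $S$ commutes with $E$,
$$S[E,L]=[E,SL]=[E,M].$$
Up to operators of order $1$, $E$ equals both $-b^{-2}\Delta P$ and $-Pb^{-2}\Delta$. Hence $[E,M_i]=-[b^{-2}\Delta,M_i]$ up to order $0$. The last commutator is of order $0$, because $b^{-2}\Delta$ is scalar. So $X=Z^{-1}[E,L]$ is of order at most $2$, and $SX$ is of order $0$. By (\ref{param}),
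$$X=(\hbox{order }-1)+(\hbox{order }-1)\,X,$$
and three iterations show that $X$ is of order $-1$. \qed

\subsection{The displacement field}

Let $u_0$ be admissible, let $g$ be given by (\ref{g}), and set
$$v=u-g,\qquad a=\tfrac12(u+g).$$
For a divergence-free field $c$, write $\TT_c=\d_t+\e^{-1}L+P\,c\cdot\nabla$. As $u$ and $g$ both solve the Euler equations,
\begin{equation}\label{va}
\TT_av+P(v\cdot\nabla a)=0,\qquad\TT_aa=-\tfrac14P(v\cdot\nabla v).
\end{equation}
We define the displacement $\xi\in C^1([0,T_\e[,H^\infty)$ as the divergence-free solution of the linear equation
\begin{equation}\label{xi}
\TT_a\xi=P({}^tDa\,\xi),\qquad\xi_{|t=0}=\xi_0,
\end{equation}
where $({}^tDa\,\xi)_i=\d_ia\cdot\xi$. Finally we define $q$ and $r$ by
\begin{equation}\label{defr}
q=P(\curl a\wedge\xi),\qquad v=-L\xi-\e q+r .
\end{equation}

\begin{Lem}\label{displacement}
The remainder satisfies $r(0)=\e q(0)$ and
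\begin{equation}\label{r}
\TT_ar+P(r\cdot\nabla a)=-\Sigma,\qquad\Sigma=\frac\e4\,P\big(\curl(v\cdot\nabla v)\wedge\xi\big).
\end{equation}
Moreover, with $[a,\xi]=a\cdot\nabla\xi-\xi\cdot\nabla a$,
\begin{equation}\label{dtxi}
v=\e\d_t\xi+z,\qquad z=r+\e[a,\xi].
\end{equation}
\end{Lem}

{\bf Proof of Lemma \ref{displacement}.}
The initial value comes from (\ref{adm}). Let $B_a=B+\e\curl a$ and $w=v-r=-P(B_a\wedge\xi)$. Since $\curl a\wedge\xi=\xi\cdot\nabla a-{}^tDa\,\xi$, equation (\ref{xi}) is equivalent to
$$\d_t\xi+[a,\xi]=\e^{-1}w,$$
which is (\ref{dtxi}). The curl of the second equation in (\ref{va}) is
$$\d_tB_a+[a,B_a]=-\frac\e4\curl(v\cdot\nabla v).$$
Because $Da$ is trace-free, any product $f=X\wedge Y$ satisfies
$$\d_tf+\curl f\wedge a+\nabla(a\cdot f)=(\d_tX+[a,X])\wedge Y+X\wedge(\d_tY+[a,Y]).$$
Take $X=B_a$, $Y=\xi$ and apply $P$. We get
$$\d_tw+\e^{-1}Lw+P(\curl w\wedge a+\curl a\wedge w)=\Sigma .$$
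The left-hand side is $\TT_aw+P(w\cdot\nabla a)$. Subtracting from the first equation in (\ref{va}) gives (\ref{r}). \qed

\subsection{Admissible data}

\begin{Prop}\label{data}
If $f\in H^\infty$ is divergence-free, then $\d_3^2f$ is admissible. If $\Omega_1$ and $\Omega_3$ are circles, a divergence-free $u_0\in H^\infty$ is admissible if and only if $\d_1\zeta[u_0]=b'\gamma$ for some $\gamma\in H^\infty(\Omega_1\times\Omega_2)$.
\end{Prop}

{\bf Proof of Proposition \ref{data}.}
The first statement is the identity $\d_3^2f=-LAf$. In the second, necessity follows from (\ref{curlL}). For sufficiency we split $u_0$ into four parts.

The part with zero vertical mean is admissible by the first statement. The vertical mean of the third component is geostrophic.

Consider next the part of the vertical mean of $(u_{0,1},u_{0,2},0)$ which has zero mean in $x_1$. We may assume that $\gamma$ has zero mean in $x_1$, and set $\phi=\d_1^{-2}\gamma$. By (\ref{curlL}) this part has the same curl as $-L(\d_2\phi,-\d_1\phi,0)$, so the two coincide.

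What is left is $U(x_2)e_1+\alpha e_2$, with $\alpha$ constant. If $\Omega_2=\R$, then $\alpha=0$ and this field is geostrophic. Otherwise $Le_1$ is a nonzero multiple of $e_2$, and $Le_2=-be_1$. Subtracting multiples of these two fields, we reach $\alpha=0$ and $\int bU\,dx_2=0$. \qed

\medskip
{\bf Proof of Theorem \ref{optimal}.}
The zeros of $b'$ are simple, so (a) and (b) are equivalent by Proposition \ref{data}. Theorem \ref{existence}, which is proved independently below, shows that (a) implies (c).

Assume (c). By the Duhamel formula, $u_\e(\e\tau)\to e^{-\tau L}u_0$ in $L^2$ for each $\tau\geq0$. So $e^{-\tau L}u_0$ is bounded in $H^2$ for $\tau\geq0$. As in \cite{GS1}, we take time averages. By the mean ergodic theorem they converge in $L^2$, hence weakly in $H^2$, to some $f$ with $Lf=0$.

By (\ref{curlL}) the vertical mean of $f_2$ vanishes. That of $\d_1f_1$ then vanishes too, so $\zeta[f]$ does not depend on $x_1$. On the other hand (\ref{curlL}) shows that the trace of $\zeta[e^{-\tau L}u_0]$ on a circle where $b'=0$ does not depend on $\tau$. Traces are weakly continuous on $H^1$, so $\zeta[u_0]=\zeta[f]$ on this circle. This is (b). \qed

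\section{Study of the regularity}

In this section we prove Theorem \ref{existence}. After stating the a priori estimate, we bound in turn the remainder $r$, the tangential derivatives of $u$ and $\xi$, and the $H^2$ norm of $u$.

\subsection{Norms and statement of the a priori estimate}

Let $\e\leq1$, and set
$$h=\e^{1/3},\qquad\Lambda=Z+h^2(1-\Delta).$$
We write $Z(k)$ and $\Lambda(k)$ for the symbols, and $\langle k\rangle=(1+|k|^2)^{1/2}$. For $l\geq0$ define
$$\|f\|_{l,\sigma}=\|\Lambda^lf\|_{H^\sigma},\qquad\|f\|_l=\|f\|_{l,0},\qquad|f|_l=\|\Lambda^l\hat f\|_{L^1}.$$
Uniformly in $h$, the norm $\|f\|_{l,\sigma}$ is equivalent to $\|Z^lf\|_{H^\sigma}+h^{2l}\|f\|_{H^{\sigma+2l}}$. An operator of order $d$ is thus uniformly bounded from $\|\cdot\|_{l,\sigma+d}$ to $\|\cdot\|_{l,\sigma}$. We shall constantly use the following inequalities:
\begin{gather}
h^\alpha\|f\|_{l,\sigma+\alpha}\leq\|f\|_{l+\alpha/2,\sigma}\quad(\alpha\geq0),\label{N1}\\
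|f|_l\leq C\|f\|_{l+2,\sigma}\quad(\sigma>1/2),\label{N2}\\
\|f_2\|_{l,\sigma+1}+\|Lf\|_{l,\sigma+1}\leq C\|f\|_{l+1,\sigma}\quad(\nabla\cdot f=0),\label{N3}\\
|\phi f|_l\leq C|\phi|_l|f|_l,\qquad\|\phi f\|_l\leq C|\phi|_l\|f\|_l,\label{N4}\\
\|\phi f\|_{l,\sigma}\leq C\|\phi\|_{l+2,1}\|f\|_{l,\sigma}\quad(\sigma=-1,0,1).\label{N5}
\end{gather}
The first is clear, the second is the Cauchy--Schwarz inequality, and the third follows from (\ref{f2}) and Lemma \ref{algebra}. For the products, note that $\Lambda(k+k')\leq2\Lambda(k)+2\Lambda(k')$, and that all our norms are increasing functions of $|\hat f|$. It is therefore enough to take $l=0$. Then (\ref{N4}) is Young's inequality, and it gives (\ref{N5}) for $\sigma=0$. For $\sigma=1$ one adds
$$\|f\nabla\phi\|_{L^2}\leq\|\nabla\phi\|_{L^2_{x_2}L^\infty_{x_1,x_3}}\|f\|_{L^\infty_{x_2}L^2_{x_1,x_3}},$$
and $\sigma=-1$ follows by duality. By the same monotonicity, these bounds hold for any bilinear Fourier multiplier with a bounded symbol.

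We fix, with no attempt at economy,
$$j=68,\qquad n=210,\qquad s=1700,\qquad m=2s,$$
and we introduce a weak and a strong quantity,
$$K(t)=\|u\|_{n,7/4}+\|\xi\|_j,\qquad N(t)=\|u\|_s+\|u\|_{H^2}+\|\xi\|_{j+1}.$$
By H\"older's inequality,
\begin{equation}\label{interp}
\|f\|_{n,7/4}\leq\|f\|_{8n}^{1/8}\|f\|_{H^2}^{7/8}.
\end{equation}
As $s>8n$, we have $K\leq N$. By (\ref{N2}), $K$ controls $\|u\|_{W^{1,\infty}}$.

\begin{Prop}\label{apriori}
There is $C_0$, depending only on $b$ and $\Omega$, with the following property. For all $R,T_0>0$ there are $C_1,\e_1>0$ such that, if
$$\|g_0\|_{H^m}+\|\xi_0\|_{H^m}\leq1,\quad\e\leq\e_1,\quad T\leq T_0,\quad T<T_\e,\quad\sup_{[0,T]}K\leq R,$$
then $N(t)\leq C_0e^{C_1t}$ on $[0,T]$.
\end{Prop}

The proof occupies the next three paragraphs, where these assumptions are in force. The sign $\lesssim$ allows constants depending on $b$, $\Omega$, $R$ and $T_0$. The letter $C_0$ is kept for constants depending only on $b$ and $\Omega$.

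\subsection{Bounds on the remainder}

By (\ref{g}), $g$ is bounded in $H^{m-1}$ on $[0,T_0]$. Hence
\begin{equation}\label{low}
\|f\|_{n,7/4}+|f|_{n-2}+|\nabla f|_{n-2}\lesssim1\qquad\hbox{for }f=u,v,a.
\end{equation}
We write $\eta=\xi_2$.

\begin{Lem}\label{remainder}
On $[0,T]$ one has $\|q\|_j\lesssim1$, $\|\Sigma\|_j\lesssim h^{17/8}$, and
\begin{gather}
\|r\|_4+\|z_2\|_{3,1}+\|\e\d_tr\|_{3,1}\lesssim h^2,\qquad\|r\|_{H^2}\lesssim h^{3/32},\label{R1}\\
\|\eta\|_{j-1,1}+\|\e\d_t\xi\|_{3,7/4}+\|\d_3\xi\|_{H^{3/4}}\lesssim1,\label{R2}\\
|\d_3\eta-b^{-1}(\curl v)_2|_0\lesssim h.\label{R3}
\end{gather}
\end{Lem}

{\bf Proof of Lemma \ref{remainder}.}
By (\ref{N2}) and (\ref{N1}), $|\nabla^2v|_j\lesssim\|v\|_{j+2,21/8}\lesssim h^{-7/8}$. With (\ref{N4}) and (\ref{low}) this gives the bounds on $q$ and $\Sigma$. The $L^2$ estimate for (\ref{r}) then gives $\|r\|_0\lesssim h^{17/8}$, while (\ref{defr}) gives $\|r\|_{68}\lesssim1$. By interpolation,
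$$\|r\|_4\lesssim h^2,\qquad\|r\|_{H^2}\leq h^{-2}\|r\|_1\lesssim h^{3/32}.$$
Next $\e\|[a,\xi]\|_4\lesssim\e\|\xi\|_{4,1}\lesssim h^2$, so $\|z\|_4\lesssim h^2$. The fields $z$ and $\xi$ are divergence-free, and (\ref{N3}) bounds $z_2$ and $\eta$. From (\ref{r}),
$$\|\e\d_tr\|_{3,1}\lesssim\|r\|_4+\e\|a\otimes r\|_{3,2}+\e\|\Sigma\|_{3,1}\lesssim h^2 .$$
The bound on $\e\d_t\xi=v-z$ follows from $\|z\|_{3,2}\lesssim1$. Finally (\ref{curlL}) and (\ref{defr}) give
$$b\,\d_3\xi=\curl v+b'\eta\,e_3-\curl(r-\e q).$$
We have $\|r-\e q\|_{H^2}\lesssim1$, which bounds $\d_3\xi$, and $\|r-\e q\|_{3,1}\lesssim h$, which gives (\ref{R3}) by (\ref{N2}). \qed

\medskip
Since $g_2=0$, we have $2a_2=u_2=\e\d_t\eta+z_2$. For any time-independent bilinear operator $\BB$, it follows that
\begin{equation}\label{NF}
\begin{gathered}
\BB(u_2,\d_2f)=G+\e\d_tH,\\
H=\BB(\eta,\d_2f),\qquad G=\BB(z_2,\d_2f)-\BB(\eta,\d_2\,\e\d_tf).
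\end{gathered}
\end{equation}
Sources of this form are handled by the next lemma. Its point is that $H$ appears without a factor $\e$ only through $LH$, and that $L$ gains a derivative in $x_2$.

\begin{Lem}\label{energy}
Let $c=u$ or $c=a$. If $F$ is divergence-free and $\TT_cF=P(G+\e\d_tH)$, then
$$\|F(t)\|_0\leq\|F(0)\|_0+\e\|H(0)\|_0+\e\|H(t)\|_0+C\int_0^t[G,H]\,dt',$$
where $C\lesssim1$ and $[G,H]=\|G\|_0+\|LH\|_0+\e\|H\|_{H^1}$.
\end{Lem}

{\bf Proof of Lemma \ref{energy}.}
We have
$$\TT_c(F-\e PH)=PG-LH-\e P(c\cdot\nabla PH),$$
and $\e^{-1}L+P\,c\cdot\nabla$ is skew-symmetric on divergence-free fields. \qed

\subsection{Bounds on the tangential derivatives}

\begin{Lem}\label{tangential}
For $\e$ small enough, $\|u(t)\|_s+\|\xi(t)\|_{j+1}\leq C_0e^{Ct}$ on $[0,T]$, with $C\lesssim1$.
\end{Lem}

{\bf Proof of Lemma \ref{tangential}.}
Let $(f,c,p)$ be either $(u,u,s)$ or $(\xi,a,j+1)$. In both cases $\TT_cf=G_0$, with
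$$\|G_0\|_p+\|c\otimes f\|_p\lesssim\|f\|_p.$$
In the first case $G_0=0$ and $\|u\otimes u\|_p\leq C|u|_0\|u\|_p$. In the second we use (\ref{N4}) and (\ref{low}). By (\ref{N1}) and (\ref{N3}) we deduce
\begin{equation}\label{dtf}
\|\e\d_tf\|_{p-1,1}\lesssim\|f\|_p .
\end{equation}
By Lemma \ref{algebra}, $\|f\|_p$ is equivalent to $h^{2p}\|E^pf\|_0+\|Z^pf\|_0$, with constants of the type $C_0$. We estimate these two terms separately.

\medskip
\emph{Step 1: the term $h^{2p}E^pf$.} We have
$$\TT_cE^pf=E^pG_0+\e^{-1}[L,E^p]f+[P\,c\cdot\nabla,E^p]f .$$
By Lemma \ref{algebra}, $Z^{-1}[L,E^p]$ is of order $2p-3$. Hence
\begin{equation}\label{comm}
h^{2p}\e^{-1}\|[L,E^p]f\|_0\leq C_0h^{2p-3}\|Zf\|_{H^{2p-3}}\leq C_0\|f\|_p .
\end{equation}
This is where $h=\e^{1/3}$ comes from. Up to order $2p-1$, the operator $E^p$ equals both $b^{-2p}(-\Delta)^pP$ and $Pb^{-2p}(-\Delta)^p$. The Leibniz rule then gives
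\begin{equation}\label{leibniz}
\|[P\,c\cdot\nabla,E^p]f\|_0\leq C_0\|c\|_{L^\infty}\|f\|_{H^{2p}}+C_0\sum\|\d^\beta c\otimes\d^\gamma f\|_0,
\end{equation}
where the sum is over $|\beta|,|\gamma|\geq1$ with $|\beta|+|\gamma|\leq2p+1$. If $f=c=u$, the sum is at most $C_0\|\nabla u\|_{L^\infty}\|u\|_{H^{2p}}$, by the Gagliardo--Nirenberg inequalities. If $f=\xi$, we use
$$h^{|\beta|-1}\|\d^\beta a\|_{L^\infty}\lesssim|\nabla a|_p\lesssim1,\qquad h^{|\gamma|}\|\d^\gamma\xi\|_0\leq\|\xi\|_p .$$
In both cases $\|\TT_c(h^{2p}E^pf)\|_0\lesssim\|f\|_p$.

\medskip
\emph{Step 2: the term $Z^pf$.} We have
$$\TT_cZ^pf=Z^pG_0-P\sum_{i=1}^3\BB(c_i,\d_if),$$
where $\BB$ is the bilinear multiplier with symbol $Z(k+k')^p-Z(k')^p$. Here $k$ is the frequency of the first argument and $k'$ that of the second. Write $\BB=\BB_1+\BB_2$, where $\BB_1$ is the restriction to $Z(k)\leq Z(k')$. The symbols of $\BB_1$ and $\BB_2$ are bounded by $CZ(k)Z(k')^{p-1}$ and $CZ(k)^p$ respectively. By (\ref{N5}),
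\begin{equation}\label{B1}
\|Z^l\BB_1(\phi,\psi)\|_{H^\sigma}\lesssim\|\phi\|_{3,1}\|\psi\|_{p-1+l,\sigma}\qquad(l=0,1;\ \sigma=-1,0,1).
\end{equation}
So $\|\BB_1(c_i,\d_if)\|_0\lesssim\|f\|_p$ for $i=1,3$.

For $i=2$, recall that $c_2$ is $u_2$ or $u_2/2$, and apply (\ref{NF}) to $\BB_1$. By (\ref{B1}), (\ref{dtf}) and Lemma \ref{remainder},
\begin{gather*}
\|G\|_0\lesssim h^2\|f\|_{p-1,1}+\|\e\d_tf\|_{p-1,1}\lesssim\|f\|_p,\\
\|LH\|_0\lesssim\|ZH\|_{H^{-1}}\lesssim\|f\|_p,\qquad
\e\|H\|_{H^1}\lesssim\e\|f\|_{p-1,2}\leq h\|f\|_p .
\end{gather*}
We turn to $\BB_2$. If $f=u$, then $\|\BB_2(u_i,\d_iu)\|_0\lesssim\|u\|_p|\nabla u|_0\lesssim\|u\|_p$ for every $i$. If $f=\xi$, then $\|\BB_2(a_i,\d_i\xi)\|_0\lesssim|a|_p\|\xi\|_1\lesssim1$ for $i=1,3$.

\medskip
\emph{Step 3: the term $\BB_2(u_2,\d_2\xi)$, for $p=j+1$.} This term needs more care, since $\d_2\xi$ is not bounded and (\ref{NF}) puts all the tangential derivatives on $\eta$. Write $\BB_2=\BB_3+\BB_4$, where $\BB_4$ is the further restriction to
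$$Z(k)^{2p}\leq h^{-1}\qquad\hbox{and}\qquad2\langle k\rangle Z(k)^{2p}\leq\langle k'\rangle .$$
If either inequality fails, then $\langle k'\rangle\leq2\langle k\rangle Z(k)^{2p}\Lambda(k')$, because $h\langle k'\rangle\leq\Lambda(k')$. As $3p\leq n-2$,
$$\|\BB_3(u_2,\d_2\xi)\|_0\lesssim(|u|_{3p}+|\nabla u|_{3p})\|\xi\|_1\lesssim1 .$$
On the support of $\BB_4$, $\langle k+k'\rangle$ is comparable to $\langle k'\rangle$, $Z(k+k')\leq2Z(k)$, and $Z(k)^p\leq\min(h^{-1/2},\langle k'\rangle^{1/2})$. For every $\sigma$, the norm $\|\BB_4(\phi,\psi)\|_{H^\sigma}$ is therefore controlled by each of
$$h^{-1/2}|\phi|_0\|\psi\|_{H^\sigma},\qquad|\phi|_0\|\psi\|_{H^{\sigma+1/2}},\qquad|\phi|_p\|\psi\|_{H^\sigma}.$$
Apply (\ref{NF}) to $\BB_4$. By Lemma \ref{remainder},
\begin{gather*}
\|G\|_0\lesssim h^{-1/2}|z_2|_0\|\xi\|_{H^1}+|\eta|_0\|\e\d_t\xi\|_{H^{3/2}}\lesssim1,\\
\e\|H\|_{H^1}\lesssim h^{5/2}|\eta|_0\|\xi\|_{H^2}\lesssim h^{1/2}.
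\end{gather*}
For $LH$ we use (\ref{Lfine}). There are three contributions:
\begin{align*}
\|ZH\|_{H^{-2}}&\lesssim|\eta|_1\|\xi\|_{H^{-1/2}}\lesssim1,\\
\|\BB_4(\eta,\d_2\d_3\xi)\|_{H^{-1}}&\lesssim|\eta|_0\|\d_3\xi\|_{H^{1/2}}\lesssim1,\\
\|\BB_4(\d_3\eta,\d_2\xi)\|_{H^{-1}}&\lesssim\big(|b^{-1}(\curl v)_2|_p+h^{1/2}\big)\|\xi\|_0\lesssim1 .
\end{align*}
The last line uses (\ref{R3}) and $|b^{-1}\curl v|_p\lesssim\|v\|_{p+2,7/4}$. Thus $[G,H]\lesssim1$.

\medskip
Lemma \ref{energy} and the three steps give
$$\|f(t)\|_p\leq C_0+Ch^{1/2}\big(1+\|f(t)\|_p\big)+C\int_0^t\big(1+\|f\|_p\big)\,dt' .$$
For $\e$ small, Gronwall's lemma concludes the proof. \qed

\subsection{Bounds in $H^2$}

The equation for $Ev$ contains the singular term $\e^{-1}[L,E]v$. If $v$ were exactly $-L\xi$, then $Ev+\Gamma\xi$ would equal $A\xi$, and $A$ commutes with $L$. This suggests the unknown
\begin{equation}\label{F}
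F=E(v-r)+\Gamma\xi=A\xi-\e Eq .
\end{equation}

\begin{Lem}\label{H2}
For $\e$ small enough, $\|F(t)\|_0+\|u(t)\|_{H^2}\leq C_0e^{Ct}$ on $[0,T]$, with $C\lesssim1$.
\end{Lem}

{\bf Proof of Lemma \ref{H2}.}
By Lemma \ref{algebra}(i) and (\ref{defr}), the singular commutators combine into
$$\e^{-1}\big([L,E](v-r)+[L,\Gamma]\xi\big)=\e^{-1}[L,E](v-r+L\xi)=-[L,E]q .$$
Using $\TT_uv=-P(v\cdot\nabla g)$, (\ref{xi}) and (\ref{r}), we find
\begin{equation}\label{eqF}
\TT_uF=G_1+E(a\cdot\nabla r)-\Gamma(a\cdot\nabla\xi)-P(u\cdot\nabla Er)+P(u\cdot\nabla\Gamma\xi),
\end{equation}
where
$$G_1=[P\,u\cdot\nabla,E]v-E(v\cdot\nabla g)+E(r\cdot\nabla a+\Sigma)+\Gamma({}^tDa\,\xi)-[L,E]q .$$
By (\ref{leibniz}) with $p=1$, the first two terms of $G_1$ are $\lesssim1+\|v\|_{H^2}$ in $L^2$. By Lemmas \ref{algebra} and \ref{remainder}, the other three are
$$\lesssim h^{-2}(\|r\|_1+\|\Sigma\|_1)+\|\xi\|_1+\|q\|_1\lesssim1.$$

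To treat the four transport terms in (\ref{eqF}), let $c=u$ or $a$, and let $\varphi$ satisfy
\begin{equation}\label{phi}
\|\varphi\|_2+\|\e\d_t\varphi\|_{1,1}\lesssim1 .
\end{equation}
Apply (\ref{NF}) to the ordinary product, and put $c_1\d_1\varphi+c_3\d_3\varphi$ into $G$. By (\ref{N5}) and Lemma \ref{remainder},
\begin{equation}\label{GH}
c\cdot\nabla\varphi=G+\e\d_tH,\qquad\|G\|_1+\|H\|_{2,-1}\lesssim1 .
\end{equation}
Let $J$ be one of $P$, $\Gamma$ and $h^2E$. Each satisfies $\|Jf\|_{l,\sigma}\lesssim\|f\|_{l+1,\sigma}$. Hence
$$\|JG\|_0\lesssim1,\qquad\|LJH\|_0\lesssim\|JH\|_{1,-1}\lesssim1,\qquad\e\|JH\|_{H^1}\lesssim h\|H\|_{2,-1}\lesssim h .$$
By Lemma \ref{remainder}, both $\varphi=\xi$ and $\varphi=h^{-2}r$ satisfy $\|\varphi\|_4+\|\e\d_t\varphi\|_{3,1}\lesssim1$. Therefore (\ref{phi}) holds for $h^{-2}r$, $\xi$, $Er$ and $\Gamma\xi$. Each transport term is thus of the form $\pm J(c\cdot\nabla\varphi)$, and Lemma \ref{energy} gives
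$$\|F(t)\|_0\leq C_0+Ch+C\int_0^t(1+\|v\|_{H^2})\,dt' .$$
Finally, by Lemma \ref{algebra},
$$\|v\|_{H^2}\leq C_0\big(\|F\|_0+\|r\|_{H^2}+\|\xi\|_1+\|v\|_0\big).$$
Here $\|r\|_{H^2}\leq1$ for $\e$ small, $\|\xi\|_1$ is bounded by Lemma \ref{tangential}, and $\|v\|_0\leq C_0$ by conservation of energy. As $\|g(t)\|_{H^2}\leq C_0(1+t)^2$, Gronwall's lemma ends the proof. \qed

\medskip
Lemmas \ref{tangential} and \ref{H2} prove Proposition \ref{apriori}.

\subsection{A uniform life span}

We can now prove Theorem \ref{existence}. If $u$ solves (\ref{Euler}), then $\lambda^{-1}u(t/\lambda,x)$ solves it with $\lambda\e$ in place of $\e$. So we may assume $\lambda=1$.

Enlarge $C_0$ so that $N(0)\leq C_0$, and apply Proposition \ref{apriori} with $R=3C_0$ and $T_0=1$. Let $T=\min(1,C_1^{-1}\log2)$ and $\e\leq\e_1$. As long as $t\leq T$ and $K\leq3C_0$ on $[0,t]$, we have in fact $K\leq N\leq2C_0$. By continuity this bound holds for all $t\leq T$ with $t<T_\e$. It controls the Lipschitz norm, so $T_\e>T$.

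For $\e\geq\e_1$, the operator $\e^{-1}L$ is uniformly bounded on $H^3$, and the classical estimate gives the result after decreasing $T$. Finally, by (\ref{dtxi}),
$$\int_0^t(u-g)\,dt'=\e\big(\xi(t)-\xi_0\big)+\int_0^tz\,dt'=O(h^2)\quad\hbox{in }L^2 .$$
This proves Theorem \ref{existence}. \qed

\section{Study of the limit $\e\to0$}

We first show that the linear group disperses in $\R^3$, and deduce Theorem \ref{whole}. The last paragraph deals with the torus.

\subsection{Dispersion in the whole space}

Here $\Omega=\R^3$ and $b'\in L^1$, so $b$ has limits $b(\pm\infty)$ and $b'\to0$ at infinity. The Fourier transform in $x'=(x_1,x_3)$ decomposes $L$ into skew-adjoint operators $L_\kappa$, where $\kappa=(k_1,k_3)$. Their eigenfunctions are waves trapped in $x_2$. We must exclude that such waves travel in $x'$ without spreading.

\begin{Lem}\label{branches}
There are countably many real-analytic functions $\omega_\ell$, each defined on a disc and none of them affine, such that for almost every $\kappa$ all eigenvalues of $L_\kappa$ are among the $i\omega_\ell(\kappa)$.
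\end{Lem}

{\bf Proof of Lemma \ref{branches}.}
Let $k_1k_3\neq0$ and $L_\kappa f=i\omega f$, with $f\neq0$ divergence-free. By Lemma \ref{algebra}, $\omega\neq0$ and $f\in H^\infty(\R)$. The second component of (\ref{curlL}) reads $\omega(\curl f)_2=-k_3bf_2$. Together with $\nabla\cdot f=0$, it shows that $f_2\neq0$. The second component of the curl of (\ref{curlL}) then gives
\begin{equation}\label{ode}
f_2''+(\nu^2b^2-\mu b')f_2=|\kappa|^2f_2,\qquad(\mu,\nu)=\kappa/\omega .
\end{equation}
The operator on the left has essential spectrum $]-\infty,\nu^2b_\infty^2]$, where $b_\infty=\max b(\pm\infty)$.

Suppose $|\kappa|^2<\nu^2b_\infty^2$. Near an end where $b\to b_\infty$, the function
$$\mathcal E=|f_2'|^2+(\nu^2b^2-|\kappa|^2)|f_2|^2$$
is positive and satisfies $|\mathcal E'|\leq C|b'|\mathcal E$. It is then bounded from below, which contradicts $f_2\in H^1$. If $|\kappa|^2=\nu^2b_\infty^2$, then $\omega=\pm b_\infty k_3/|\kappa|$, which is analytic and not affine on any disc.

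In the remaining case $|\kappa|^2=\lambda_d(\mu,\nu)$, the $d$-th largest eigenvalue above the essential spectrum, for some $d$. This eigenvalue is simple, hence analytic on the open subset $O_d$ of $\{\mu\nu\neq0\}$ where it exists. We have
$$\omega=\pm\Big(\frac{\lambda_d(\mu,\nu)}{\mu^2+\nu^2}\Big)^{1/2},\qquad\kappa=(\omega\mu,\omega\nu).$$
Apply Sard's theorem and the inverse function theorem to the maps $(\mu,\nu)\mapsto\kappa$. We obtain countably many analytic branches $\omega(\kappa)$, which account for almost every $\kappa$.

Suppose that one of them is affine, $\omega=c_0+c_1k_1+c_3k_3$. Then
\begin{equation}\label{affine}
\lambda_d(\mu,\nu)\,(1-c_1\mu-c_3\nu)^2=c_0^2(\mu^2+\nu^2)
\end{equation}
on an open set, hence on a connected component $O$ of $O_d$. By the min-max principle, $t^{-2}\lambda_d(t^2\mu,t\nu)$ is nondecreasing for $t\geq1$. So $O$ contains $(t^2\mu,t\nu)$ whenever it contains $(\mu,\nu)$. The same principle gives
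$$\lim_{t\to\infty}t^{-2}\lambda_d(t^2\mu,t\nu)=\sup_{x_2}\,(\nu^2b^2-\mu b')>0 .$$
Insert $(t^2\mu,t\nu)$ in (\ref{affine}). The terms of order $t^6$ give $c_1=0$. Those of order $t^4$ then give
$$c_3^2\,\nu^2\sup_{x_2}\,(\nu^2b^2-\mu b')=c_0^2\mu^2\qquad\hbox{on }O .$$
The left-hand side increases strictly with $|\nu|$ unless $c_3=0$. So $c_3=c_0=0$, which contradicts $\omega\neq0$. \qed

\begin{Prop}\label{dispersion}
For divergence-free $f,\phi\in L^2(\R^3)$, and $\phi_x=\phi(\cdot-x)$,
$$\lim_{\Theta\to\infty}\frac1\Theta\int_0^\Theta\sup_{x\in\R^3}\big|(e^{-\tau L}f,\phi_x)_{L^2}\big|\,d\tau=0 .$$
\end{Prop}

{\bf Proof of Proposition \ref{dispersion}.}
By density we may take $\hat\phi$ smooth and supported in an annulus.

We first consider large $|x_2|$. Let $L_\pm$ be the operators with constant coefficients $b(\pm\infty)$. We use the Strichartz estimate of \cite{KLT}: if $\hat f$ is supported in a fixed annulus, then
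$$\|e^{-\tau L_\pm}f\|_{L^4(\R,L^\infty)}\leq C\|f\|_{L^2}.$$
Fix $\Theta_0$. As $x_2\to\pm\infty$, the translates of $L$ converge strongly to $L_\pm$. So there is $Y$ such that $\|(e^{\tau L}-e^{\tau L_\pm})\phi_x\|_{L^2}\leq\Theta_0^{-1/4}$ for $\pm x_2\geq Y$ and $0\leq\tau\leq\Theta_0$. The mean of
$$\sup_{|x_2|\geq Y}|(e^{-\tau L}f,\phi_x)|$$
over $[0,\Theta_0]$ is then at most $C\Theta_0^{-1/4}\|f\|_{L^2}$. By unitarity the same holds on every interval of length $\Theta_0$.

As $\Theta_0$ is arbitrary, it remains to treat $|x_2|\leq Y$. By compactness it is enough to treat one value of $x_2$, which we absorb into $\phi$. The spectral theorem gives
$$(e^{-\tau L}f,\phi_x)=\int e^{i\kappa\cdot x'}\Big(\int e^{-i\tau\omega}\,dm_\kappa(\omega)\Big)d\kappa,$$
where the total variation of $m_\kappa$ is integrable in $\kappa$. The continuous part of $m_\kappa$ contributes zero in the mean, uniformly in $x'$, by Wiener's theorem and dominated convergence. By Lemma \ref{branches}, the atoms contribute
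$$\sum_\ell\int e^{i\kappa\cdot x'-i\tau\omega_\ell(\kappa)}\alpha_\ell(\kappa)\,d\kappa,\qquad\sum_\ell\|\alpha_\ell\|_{L^1}<\infty .$$
The Hessian matrix of $\omega_\ell$ is nonzero almost everywhere. So $\alpha_\ell$ can be approximated in $L^1$ by finite sums of smooth functions, each supported in a disc where a second directional derivative of $\omega_\ell$ does not vanish. By van der Corput's lemma, each term tends to zero as $\tau\to\infty$, uniformly in $x'$. \qed

\subsection{Long time existence in the whole space}

We prove Theorem \ref{whole}. Here $g=0$ and $a=u/2$, and by scaling we may assume $\|\xi_0\|_{H^m}\leq1$. Fix $T_0>0$ and set
$$\xi^L=e^{-tL/\e}\xi_0,\qquad u^L=e^{-tL/\e}u_0=-L\xi^L .$$
The operators $Z$ and $A$ commute with $L$, and $Eu^L=A\xi^L-\Gamma\xi^L$. With (\ref{comm}), this shows that on $[0,T_0]$
$$\|u^L\|_s+\|u^L\|_{H^2}+\|\xi^L\|_{j+1}\leq R_0,$$
with $R_0$ independent of $\e\leq1$. By (\ref{interp}) and (\ref{N2}), $\langle k\rangle^{9/8}\widehat{u^L}$ is bounded in $L^1$. The high frequencies of $u^L$ are thus uniformly small in $W^{1,\infty}$. Proposition \ref{dispersion} applies to the bounded frequencies, so
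\begin{equation}\label{small}
\int_0^{T_0}\|u^L\|_{W^{1,\infty}}\,dt\to0 .
\end{equation}

Let $R=R_0+1$, and let $[0,T^\e]$ be the largest such subinterval of $[0,T_0]$ on which $u$ exists and $K\leq R$. By Proposition \ref{apriori}, $N$ is bounded there, uniformly for small $\e$. All limits below are uniform on $[0,T^\e]$.

We have $\TT_u(u-u^L)=-P(u\cdot\nabla u^L)$, so $\|u-u^L\|_0\to0$ by (\ref{small}). As $s>8n$, interpolation and (\ref{interp}) give
\begin{equation}\label{cvu}
\|u-u^L\|_{n,7/4}\to0 .
\end{equation}
In particular $\int_0^{T^\e}\|a\|_{W^{1,\infty}}\,dt\to0$.

We do not know that $\xi^L$ is bounded in $H^1$, so for $\xi$ we argue by density. Given $\delta>0$, choose a divergence-free $\psi\in H^\infty$ with $\|\xi_0-\d_3\psi\|_0\leq\delta$, and set $\xi'=e^{-tL/\e}\d_3\psi$. By Lemma \ref{algebra},
$$\|\xi'\|_{H^1}\leq C\big(\|A\psi\|_0+\|Z\psi\|_0\big)$$
for all $t$ and $\e$. Since $\TT_a(\xi-\xi')=P({}^tDa\,\xi-a\cdot\nabla\xi')$, we get $\|\xi-\xi^L\|_0\leq2\delta+o(1)$. Hence $\|\xi-\xi^L\|_0\to0$, and $\|\xi-\xi^L\|_j\to0$ by interpolation.

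It follows that $K\leq R_0+o(1)<R$ on $[0,T^\e]$. So $T^\e=T_0<T_\e$ for small $\e$, and (\ref{cvu}) gives the convergence. Theorem \ref{whole} is proved. \qed

\subsection{Filtering on the torus}

We prove Theorem \ref{torus}. By Lemma \ref{algebra}, $L$ is compact on the fields with a given $(k_1,k_3)$. It therefore has an orthonormal basis of eigenvectors, and its orbits are almost periodic in $L^2$.

For a constant $C$, let $\mathcal K$ be the set of divergence-free $f$ such that
$$\sup_\tau\|e^{\tau L}f\|_{H^2\cap W^{1,\infty}}\leq C.$$
It is compact in $L^2$. By (\ref{F}) and Section 3, $A\xi$ and $Z^j\xi$ are bounded in $L^2$ on $[0,T]$, and these bounds are invariant under $e^{\tau L}$. Since $EL=\Gamma-A$, they control $e^{\tau L}L\xi$ in $H^2$. By interpolation they control $Z^2e^{\tau L}L\xi$ in $H^{7/4}$, hence $e^{\tau L}L\xi$ in $W^{1,\infty}$. For $C$ large, (\ref{defr}) then shows that $V_\e=e^{tL/\e}u_\e$ stays at distance $O(h^2)$ from $\mathcal K$ in $L^2$. Moreover
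$$\d_tV_\e+Q(t/\e,V_\e)=0,\qquad Q(\tau,f)=e^{\tau L}P\big(e^{-\tau L}f\cdot\nabla e^{-\tau L}f\big),$$
so $\d_tV_\e$ is bounded in $L^2$. By Ascoli's theorem, a subsequence converges in $C([0,T],L^2)$ to some $V$ with values in $\mathcal K$.

On bounded subsets of $H^2\cap W^{1,\infty}$, the map $f\mapsto f\cdot\nabla f$ is uniformly continuous from $L^2$ to $L^2$. Hence $Q(t/\e,V_\e)-Q(t/\e,V)\to0$ uniformly in $L^2$. For the same reason $Q(\cdot,f)$ is almost periodic when $f\in\mathcal K$, and so has a mean value $\overline Q(f)$. Approximating $V$ by step functions, we obtain
$$V(t)=u_0-\int_0^t\overline Q(V)\,dt',$$
which is (\ref{limit}).

Finally, for $f,f'\in\mathcal K$ the usual energy identity gives
$$\big|\big(Q(\tau,f)-Q(\tau,f'),f-f'\big)_{L^2}\big|\leq C\|f-f'\|_{L^2}^2 .$$
The same inequality holds for $\overline Q$. This gives uniqueness, and thus convergence of the whole family in $L^2$. Convergence in $H^\sigma$ for $\sigma<2$ follows by interpolation, and Theorem \ref{torus} is proved. \qed

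\end{document}
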